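\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Rem}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{\hfill$\square$\vspace{5pt}}
\newcommand\R{{\mathbb R}}
\newcommand\kk{{\mathfrak k}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Comp}{Comp}

\begin{document}

\title{Generic Hamiltonian systems and Finsler geodesic flows\\ have only Noether integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Definition and main results}\label{S1}

\begin{dfn}
Let a compact Lie group $K$, possibly trivial, act symplectically on $(W,\omega)$ with an equivariant momentum map $\mu:W\to\kk^*$. Let $H$ be a smooth ($=C^\infty$) $K$-invariant function, and let $\Reg(H)$ be the open dense set on which the rank of $(H,\mu)$ is locally constant. An integral $F$ of $H$ is a {\bf Noether integral} on an open set $U$ if, at every point of $U\cap\Reg(H)$, the differential $dF$ is a linear combination of $dH$ and the components of $d\mu$.
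\end{dfn}

The expectation that a typical system has no other integrals goes back to Poincar\'e \cite{P}. In geometry, further integrals appear together with special structures. For instance, geodesically equivalent metrics produce them \cite{MT}, and Kruglikov and Matveev \cite{KM1} used these integrals to show that the topological entropy vanishes if the metrics are strictly non-proportional somewhere. By the recent preprints \cite{LLZ,CJ}, the entropy vanishes for every real-analytically Liouville-integrable geodesic flow. But entropy is no obstruction to smooth integrability \cite{BT}, nor to a single additional integral. Kruglikov and Matveev later proved that a generic metric has no nontrivial integral polynomial in momenta \cite{KM2}; for the question about arbitrary integrals see \cite{MO}. That question is global, since smooth integrals exist near every non-stationary point.

Denote by $\Comp(H)$ the union of the compact connected components of the level sets of $H$. This set is open, and equals $W$ if $W$ is closed. The word {\bf generic} means ``in a countable intersection of open dense sets''. Spaces of smooth functions carry the topology of $C^\infty$-convergence on compact sets. Our main result is a generic converse of Noether's theorem.

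\begin{theorem}\label{th1}
For a generic smooth $K$-invariant Hamiltonian $H$ on $W$, every smooth integral of $H$, invariant or not, is a Noether integral on $\Comp(H)$.

In particular, for a generic $H\in C^\infty(W)$ on a closed symplectic manifold, every smooth function $F$ with $\{H,F\}=0$ satisfies $dF\wedge dH\equiv0$.
\end{theorem}

The proof also works for geodesic flows. We identify a Finsler metric on $M$ with its dual norm $H$, a smooth function on $T^*M\setminus0$.

\begin{theorem}\label{th2}
Let a compact Lie group $K$ act smoothly on a closed connected manifold $M^n$, $n\ge2$. For a generic $K$-invariant Finsler metric, and also for a generic reversible one, every smooth integral of the geodesic flow is a Noether integral on $T^*M\setminus0$.

In particular, for a generic (reversible) Finsler metric on $M$, every smooth flow-invariant function on the unit cotangent bundle is constant.
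\end{theorem}

Smoothness of the integrals matters. On a surface, the KAM tori around an elliptic closed geodesic with twist separate the unit bundle, and so give non-constant continuous integrals for an open set of metrics.

The standard approach to such statements uses periodic orbits. Along a non-degenerate periodic orbit one has $dF\wedge dH=0$, so it suffices to know that such orbits are dense. This works for $C^2$-generic Hamiltonians, by \cite{R} and the closing lemma of Pugh and Robinson \cite{PR}. It also works for $C^\infty$-generic Reeb flows in dimension three, by Irie's theorem \cite{I}. It cannot give Theorem~\ref{th1}, because the $C^\infty$ closing lemma for Hamiltonians is false \cite{H}. Our proof uses no periodic orbits and applies to Herman's counterexamples as well.

Siegel \cite{S} studied the absence of analytic integrals near an equilibrium. Markus and Meyer \cite{MM} proved that a $C^\infty$-generic Hamiltonian is not \emph{completely} integrable, which does not exclude a single additional integral. The closest statement known to us is in a preprint of Oh \cite{Oh}, which asserts that a generic Reeb flow has only constant smooth integrals. It covers the case of Theorem~\ref{th2} with trivial $K$ and without reversibility. We do not use it. To our knowledge, Theorem~\ref{th1} is new even for trivial $K$, as are the reversible and the equivariant cases of Theorem~\ref{th2}.

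We give two consequences. Write $\kk x$ for the tangent space to the $K$-orbit of $x$, and define the number $c(x)$ of reduced degrees of freedom by
$$2c(x)=\dim(\kk x)^\omega-\dim\bigl(\kk x\cap(\kk x)^\omega\bigr).$$

\begin{Cor}\label{c1}
Suppose $c\ge2$ on an open dense set. Then a generic Hamiltonian as in Theorem~\ref{th1} or~\ref{th2} does not have $\frac12\dim W$ commuting smooth integrals that are independent at even one point of $\Comp(H)$.
\end{Cor}

The next corollary says that the integrals which \cite{MT} associates with an orbital equivalence, in particular with a geodesic equivalence, are generically constants.

\begin{Cor}\label{c2}
A generic (reversible) Finsler metric on a closed connected $M^n$ has the following property. Let $\Phi$ be a diffeomorphism of its unit bundle onto the unit bundle of any other Finsler metric, taking orbits of the geodesic flow to orbits. Let $\omega,\bar\omega$ be the restrictions of the symplectic form to these bundles. Then all forms $\omega^{n-1-j}\wedge(\Phi^*\bar\omega)^j$ are constant multiples of $\omega^{n-1}$.
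\end{Cor}

Our method does not prove Theorem~\ref{th2} for $C^\infty$-generic \emph{Riemannian} metrics. The reason is that we add a multiple of the integral to the Hamiltonian, which in general leaves the Riemannian class. By a separate argument we obtain the Riemannian statement in every finite smoothness, for integrals as regular as the flow.

\begin{theorem}\label{th3}
Let $2\le k<\infty$ and let $M^n$, $n\ge2$, be closed and connected. For a generic metric in the space of Riemannian metrics of class $C^k$, every $C^{k-1}$ function on the unit cotangent bundle that is invariant under the geodesic flow is constant.
\end{theorem}

As in Poincar\'e's argument, we destroy an integral by a resonant perturbation. The difficulty is that nothing is known about the unperturbed flow, so there are no frequencies to bring into resonance. The proof has three steps:
\begin{enumerate}
\item An additional invariant integral $G$ gives a unitary representation of $\R^2$. Its spectrum takes the place of the frequencies.
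\item Averaging over $s$, we find a resonance for one of the Hamiltonians $H-sG$ with $s$ small. A suitable perturbation of it has no integral in a neighborhood of $G$, and this neighborhood does not shrink with the size of the perturbation.
\item Baire's theorem then handles the invariant integrals, and the slice theorem handles the others.
\end{enumerate}
Deforming $H$ by a commuting function is the starting point of Katok's construction \cite{Ka}. The averaging in step 2 is an elementary form of spectral averaging, cf.\ \cite{SW}.

\section{Analysis behind the loss of an integral}

We write $X_Gu=\{G,u\}$. Signs are chosen so that $X_{\langle\mu,\xi\rangle}$ is the generator $\xi_W$ of $\xi\in\kk$, and so that on a cotangent bundle $X_G$ projects to $\partial G/\partial p$. Lengths refer to a fixed auxiliary Riemannian metric on $W$.

\subsection{Admissible functions and invariant compact sets}

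We treat three Fr\'echet spaces $\cE$ at once, and call their elements {\bf admissible}:
\begin{itemize}
\item[(A)] all smooth $K$-invariant functions on $W$;
\item[(B)] smooth $K$-invariant functions on $W=T^*M\setminus0$, positively homogeneous of degree one;
\item[(C)] the functions from (B) that are even in the momenta.
\end{itemize}
In case (A) put $\cO=\cE$. In cases (B) and (C) let $\cO\subset\cE$ be the open set of Finsler metrics; then $\Comp(H)=W$ for $H\in\cO$.

\begin{Lemma}\label{compact}
Let $H_0\in\cO$ and $x\in\Comp(H_0)$. There exist a compact set $\Omega\subset W$, a number $d>0$ and a neighborhood $\cU$ of $H_0$ such that for $H\in\cU$ the set
$$N_H=\{y\in\Omega:\ |H(y)-H_0(x)|\le d\}$$
is a neighborhood of $x$ lying in the interior of $\Omega$. It is invariant under the flow of every function commuting with $H$.
\end{Lemma}

\begin{proof}
A compact component of a locally compact Hausdorff space has a compact open neighborhood. Apply this to the level set of $H_0$ through $x$. We get a compact neighborhood $\Omega$ of $x$ in $W$ whose boundary misses this level set. Choose $d$ with $|H_0-H_0(x)|>2d$ on $\partial\Omega$, and require $|H-H_0|<d$ on $\Omega$. An orbit starting in $N_H$ along which $H$ is constant cannot reach $\partial\Omega$.
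\end{proof}

Since $N_{H_0}\subset\Comp(H_0)$, the set $\Comp(H_0)$ is open.

\subsection{Orbit types}\label{types}

Let a compact Lie group act smoothly on a manifold $V$. The points with a given conjugacy class of stabilizer form a submanifold, called a stratum. We use two standard consequences of the slice theorem, see \cite{Br}.
\begin{itemize}
\item[(O1)] For a continuous map $\Psi$ from a manifold to $V$, the stratum containing $\Psi(x)$ is locally constant in $x$ on an open dense set.
\item[(O2)] A linear form on the tangent space to a stratum at a point, vanishing on the tangent space to the orbit, is the restriction of the differential of a smooth invariant function on $V$.
\end{itemize}
Indeed, stabilizers of nearby points are conjugate to subgroups of the given stabilizer, and descending chains of compact Lie groups terminate; this gives (O1). The stratum meets a linear slice in the subspace of fixed vectors, and a linear function on this subspace extends invariantly; this gives (O2).

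Call a smooth function on $W$ {\bf basic} if it is $K$-invariant, is homogeneous of degree zero in cases (B) and (C), and is even in case (C). These are the invariants of a compact group ($K$, or $K\times\{\pm1\}$ in case (C)) acting on $W$ or on $W/\R_+$. Apply (O1) to the identity map, and then (O2). We obtain an open dense set $W^\circ\subset W$ such that at $x\in W^\circ$ the differentials of basic functions fill the annihilator of $\kk x$ in case (A), and of $\kk x+\R\,p\,\partial_p$ in cases (B) and (C).

\subsection{Resonances of two commuting flows}

Fix a compact set $\Omega\subset W$, a compact neighborhood $\Omega'$ of it, and $r=\dim W+1$. Use a partition of unity supported in finitely many coordinate cubes inside $\Omega'$, and expand in Fourier series in each cube. This gives measurable vector fields $V_j$ with $|V_j|\le1$ and numbers $b_j>0$ with $b=\sum b_j<\infty$, such that every smooth vector field $V$ can be written on $\Omega$ as
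\begin{equation}\label{fourier}
V=\sum_jc_jV_j,\qquad c_j\in\R,\quad |c_j|\le b_j\|V\|_{C^r(\Omega')}.
\end{equation}

\begin{Lemma}\label{res}
Let the flows of two Hamiltonian vector fields $X,Y$ preserve a compact set $N\subset\Omega$ and commute on it. Denote by $\|\cdot\|$ the norm of $L^2(N)$ for the Liouville measure. Suppose that $\delta,C>0$ and a smooth function $h$ satisfy
\begin{equation}\label{test}
\|Xh\|<\tfrac\delta2\,\|Yh\|,\qquad \|dh\|<C\,\|Yh\|.
\end{equation}
Put $\rho=1/(4bC)$. Then for all $\eps,B>0$ there exist $s\in[-2\delta,2\delta]$ and $\theta>0$ such that
$$\|(X-sY)u-\eps Zh\|\ge\theta$$
for every smooth function $u$ with $\|u\|\le B$ and every smooth vector field $Z$ with $\|Z-Y\|_{C^r(\Omega')}\le\rho$.
\end{Lemma}

Note that $\rho$ depends neither on $\delta$ nor on $\eps$, and that a single $s$ serves for all $Z$.

\medskip
\begin{proof}
The two flows define a strongly continuous unitary representation of $\R^2$ in the complex space $L^2(N)$. By Stone's theorem it has a projection-valued measure $E$ on the plane with coordinates $(\xi,\eta)$. On smooth functions, $X$ and $Y$ act as the spectral multipliers $i\xi$ and $i\eta$. By (\ref{test}),
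$$\|E(\{|\xi|>\delta|\eta|\})\,Yh\|\le\delta^{-1}\|Xh\|<\tfrac12\|Yh\|.$$
Moreover $E(\{\eta=0\})Yh=0$. Hence we can fix $\Lambda$ so large that
\begin{equation}\label{mass}
\|E(\Delta)Yh\|^2\ge\tfrac23\|Yh\|^2,\qquad\text{where }\ \Delta=\{|\xi|\le\delta|\eta|,\ \Lambda^{-1}\le|\eta|\le\Lambda\}.
\end{equation}

For $T>0$, let $Q_s$ be the operator with the multiplier
$$q_s(\xi,\eta)={\bf 1}_\Delta(\xi,\eta)\,\Bigl(\frac{|\eta|}{2\pi T}\Bigr)^{1/2}\int_0^Te^{it(\xi-s\eta)}\,dt.$$
We have $|q_s|\le\sqrt{\Lambda T}$ and $|(\xi-s\eta)q_s|\le\sqrt{\Lambda/T}$. Therefore
\begin{equation}\label{cob}
\|Q_sw\|\le\sqrt{\Lambda T}\,\|w\|,\qquad \|Q_s(X-sY)u\|\le\sqrt{\Lambda/T}\,\|u\|.
\end{equation}
The Fej\'er kernel $k_T(v)=(2\pi T)^{-1}\bigl|\int_0^Te^{itv}dt\bigr|^2$ has integral one and concentrates at $0$ as $T\to\infty$. For $(\xi,\eta)\in\Delta$, the substitution $v=\xi-s\eta$ gives
$$\int_{-2\delta}^{2\delta}|q_s(\xi,\eta)|^2\,ds=\int_{\xi-2\delta|\eta|}^{\xi+2\delta|\eta|}k_T(v)\,dv.$$
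The last interval contains $[-\delta/\Lambda,\delta/\Lambda]$. So for all large $T$ this integral lies in $[\frac34,1]$, uniformly on $\Delta$. By Fubini's theorem and (\ref{mass}),
\begin{equation}\label{average}
\int_{-2\delta}^{2\delta}\|Q_sw\|^2ds\le\|w\|^2\ \ \text{for all }w,\qquad
\int_{-2\delta}^{2\delta}\|Q_sYh\|^2ds\ge\tfrac12\|Yh\|^2.
\end{equation}
Put $\kappa=\|Yh\|/(5\sqrt\delta)>0$. Fix $T$ so large that (\ref{average}) holds and $B\sqrt{\Lambda/T}\le\eps\kappa/2$.

Consider the function $m(s)=\sum_jb_j\|Q_s(V_jh)\|$. By (\ref{fourier}), $\|Q_s(Z-Y)h\|\le\rho\,m(s)$ for every $Z$ in the statement. By (\ref{average}) and Minkowski's inequality, the norm of $\rho m$ in $L^2([-2\delta,2\delta])$ is at most $\rho b\|dh\|<\frac14\|Yh\|$. The constant $\kappa$ has norm $\frac25\|Yh\|$ in this space, and the function $\|Q_sYh\|$ has norm at least $\frac1{\sqrt2}\|Yh\|$. Since $\frac14+\frac25<\frac1{\sqrt2}$, there is $s\in[-2\delta,2\delta]$ with
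$$\|Q_sYh\|\ge\rho\,m(s)+\kappa.$$
For this $s$ we have $\|Q_sZh\|\ge\kappa$ for all our $Z$. Now (\ref{cob}) yields
$$\sqrt{\Lambda T}\,\|(X-sY)u-\eps Zh\|\ge\eps\|Q_sZh\|-\|Q_s(X-sY)u\|\ge\eps\kappa/2,$$
and we take $\theta=\eps\kappa/(2\sqrt{\Lambda T})$.
\end{proof}

\section{Description of exceptional Hamiltonians}

We show that two sets of Hamiltonians are meagre, that is, countable unions of nowhere dense sets.

\subsection{Independent admissible integrals}

\begin{theorem}\label{indep}
The following set is meagre: all $H\in\cO$ having an admissible integral $G$ such that $X_H(x)$ and $X_G(x)$ are linearly independent modulo $\kk x$ at some $x\in W^\circ\cap\Comp(H)$.
\end{theorem}

Fix such a pair $(H_0,G_0)$ and such a point $x$. Take $\Omega$ and $N_H$ from Lemma~\ref{compact}. We first construct the functions $h$ needed in Lemma~\ref{res}.

\begin{Lemma}\label{waves}
There exist neighborhoods $\cU$ of $H_0$ and $\cV$ of $G_0$ in $\cE$, and a constant $C$, with the following property. For all $H\in\cU$, $G\in\cV$ and $\delta>0$, some admissible $h$ satisfies (\ref{test}) with $X=X_H$, $Y=X_G$ and $N=N_H$.
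\end{Lemma}

\begin{proof}
In cases (B) and (C), the form $dH_0$ vanishes on $X_{H_0}$, $X_{G_0}$ and $\kk x$, but not on $p\,\partial_p$. So the two vectors are independent modulo $\kk x+\R\,p\,\partial_p$ as well. By the choice of $W^\circ$, in all three cases there are basic functions $f_1,f_2$ whose differentials at $x$ are dual to $X_{H_0}(x),X_{G_0}(x)$. Hence, for $(H,G)$ close to $(H_0,G_0)$, some linear combination $f$ of $f_1,f_2$ satisfies
$$Xf(x)=0,\qquad Yf(x)=1,\qquad \max_\Omega|df|\le C_1,$$
with $C_1$ independent of $(H,G)$.

The functions $(Xf)^2$ and $(Yf)^2$ are basic. Therefore there is a basic function $a_0$ with $a_0(x)=1$ supported in the open set $\{|Xf|<\delta/8,\ |Yf|>1/2\}$. Put $a=a_0$ in case (A), and $a=a_0H$ otherwise. The function $h=a\cos(\lambda f)$ is admissible, and on $\Omega$
$$dh=-\lambda a\sin(\lambda f)\,df+O(1),\qquad\lambda\to\infty.$$
Since $a(x)\ne0$, $df(x)\neq0$ and $x$ is an interior point of $N_H$, the number $\ell=\lambda\|a\sin(\lambda f)\|$ tends to infinity. So for large $\lambda$
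$$\|Yh\|>\ell/3,\qquad\|Xh\|<\delta\ell/6,\qquad\|dh\|<2C_1\ell.$$
This gives (\ref{test}) with $C=6C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indep}]
Take open $\cU,\cV$ and the constant $C$ from Lemma~\ref{waves}, and put $\rho=1/(4bC)$. Shrink $\cV$ so that it is bounded in $C^1(\Omega)$ and
$$\|X_{G'}-X_G\|_{C^r(\Omega')}\le\rho\qquad\text{for all }G,G'\in\cV.$$
Let $B$ bound the $L^2(\Omega)$-norms of the elements of $\cV$. We claim that the set $\cA$ of those $H\in\cU$ that have an integral in $\cV$ is nowhere dense.

Suppose that $\cA$ is dense in a nonempty open set $\cU'\subset\cU$. Make the following choices, in this order:
\begin{itemize}
\item $H\in\cA\cap\cU'$ and an integral $G\in\cV$ of $H$;
\item $\delta>0$ such that $H-sG\in\cU'$ for $|s|\le2\delta$;
\item an admissible $h$ from Lemma~\ref{waves};
\item $\eps>0$ such that $H-sG+\eps h\in\cU'$ for $|s|\le2\delta$;
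\item $s$ and $\theta$ from Lemma~\ref{res}, applied to $X_H$, $X_G$ and $N_H$.
\end{itemize}
By density there are arbitrarily small $e\in\cE$ such that $H-sG+\eps h+e$ has an integral $G'\in\cV$. The equation $\{H-sG+\eps h+e,\,G'\}=0$ reads
$$(X_H-sX_G)G'-\eps X_{G'}h=X_{G'}e.$$
By Lemma~\ref{res}, the left-hand side has norm at least $\theta$ in $L^2(N_H)$. The right-hand side tends to zero with $e$, uniformly in $G'\in\cV$. This contradiction proves the claim.

The pairs $(H_0,G_0)$ under consideration form a subset of the separable metrizable space $\cE\times\cE$. So countably many of the neighborhoods $\cU\times\cV$ cover them. The corresponding sets $\cA$ cover the set in the theorem.
\end{proof}

\begin{Rem}
For trivial $K$, the proof applies to any Fr\'echet space $\cE$ embedded continuously and densely in $C^\infty(W)$. Indeed, the neighborhoods $\cU,\cV$ can be taken open in the $C^\infty$-topology, and the strict inequalities (\ref{test}) survive approximation of $h$. Thus a generic $H\in\cE$ has no integral in $\cE$ that is independent of $H$ at a point of $\Comp(H)$. An example is the space of real entire functions on $\R^{2n}$.
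\end{Rem}

\subsection{Non-commuting integrals}

\begin{theorem}\label{comm}
The following set is meagre: all $H\in\cO$ having an admissible integral $G$ and a smooth integral $F$ such that $\{G,F\}(x)\ne0$ at some $x\in\Comp(H)$.
\end{theorem}

\begin{proof}
Fix such $H_0,G_0,F_0,x$ and take $\Omega,\cU$ from Lemma~\ref{compact}. Denote the flow of $X_G$ by $\varphi_G^t$. For some $\tau,\eta>0$ we have $|F_0(\varphi^\tau_{G_0}x)-F_0(x)|>2\eta$. Choose neighborhoods $\cV\subset\cE$ of $G_0$ and $\cW\subset C^\infty(W)$ of $F_0$ on which this inequality persists, and such that $|F-F'|<\eta$ on $\Omega$ for all $F,F'\in\cW$. Let $\cA$ consist of those $H\in\cU$ that have an integral $G\in\cV$ and an integral $F\in\cW$.

Take $H\in\cA$ with such $G,F$, and a small $s>0$. On $N_H$, the flow of $H_1=H+sG$ is $\varphi_H^t\circ\varphi_G^{st}$. Since $F$ is an integral of $H$,
$$|F(\varphi_{H_1}^{\tau/s}x)-F(x)|=|F(\varphi_G^\tau x)-F(x)|>2\eta.$$
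For all $H'$ close to $H_1$, the point $\varphi_{H'}^{\tau/s}x$ still lies in $\Omega$ and satisfies this strict inequality. Then no $F'\in\cW$ is an integral of $H'$. Thus, arbitrarily close to every point of $\cA$ there is an open set disjoint from $\cA$, so $\cA$ is nowhere dense. As before, countably many such sets suffice.
\end{proof}

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}

Choose a countable dense set $D\subset W^\circ$. For $x\in D$, the set $\cE_x=\{H\in\cE:\ X_H(x)\in\kk x\}$ is a closed linear subspace. It is either all of $\cE$ or nowhere dense. Remove from $\cO$ the proper subspaces $\cE_x$ and the sets from Theorems~\ref{indep} and~\ref{comm}. A generic $H$ lies in the remaining set. Fix such an $H$ and put $U=\Reg(H)\cap\Comp(H)$.

On $U$, the span of $dH$ and $d\mu$ is locally a smooth subbundle. Hence the Noether condition passes from a dense subset of $U$ to all of $U$, and from a sequence of functions to its $C^1$-limit. At a point $x$, the condition on $G$ is equivalent to $X_G(x)\in\R X_H(x)+\kk x$.

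\medskip
{\bf Invariant integrals.} We claim that every smooth $K$-invariant integral $G$ has two properties on $U$:
\begin{itemize}
\item[(i)] $G$ is a Noether integral;
\item[(ii)] $G$ commutes with every smooth integral of $H$.
\end{itemize}
Suppose first that $G$ is admissible. Then (ii) holds by Theorem~\ref{comm}. Let $x\in D\cap U$. If $\cE_x=\cE$, then $X_G(x)\in\kk x$. Otherwise $X_H(x)\notin\kk x$, and Theorem~\ref{indep} gives $X_G(x)\in\R X_H(x)+\kk x$. This proves (i), and settles case (A).

In cases (B) and (C), fix $x\in U$. Restrict $G$ to the energy level through $x$ and extend it to a homogeneous function $\hat G$ of degree one. Dilations of the fibres commute with the flow of $H$, so $\hat G$ is an invariant integral. At $x$, the form $d\hat G-dG$ is a multiple of $dH$. It therefore suffices to prove (i) and (ii) for $\hat G$, which settles case (B).

In case (C), split $\hat G=G_++G_-$ into even and odd parts. Both are invariant integrals, because $H$ is even. The integrals $G_+$ and $G_-^2/H$ are admissible. So $G_-$ satisfies (i) and (ii) where $G_-\ne0$. It does so trivially in the interior of its zero set, and hence on all of $U$. The claim is proved.

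\medskip
{\bf Arbitrary integrals.} Let $F$ be any smooth integral. Its $K$-translates are integrals, and so are their weighted averages. By the Peter--Weyl theorem, $F$ is a $C^1$-limit, on compact sets, of integrals whose translates span finite-dimensional spaces. We may therefore assume that the translates of $F$ span a finite-dimensional space. Let $V$ be its dual. Evaluation at points gives an equivariant map
$$\Psi=(\mu,\mathrm{ev}):W\to\kk^*\oplus V.$$
All components of $\Psi$ are integrals, and $F$ is one of them.

By (O1), it suffices to consider points $x\in U$ near which each of the maps $\mu$ and $\Psi$ takes values in a single stratum. Let $w\in T_xW$ satisfy $dH(w)=0$ and $d\mu(w)=0$. We must show that $dF(w)=0$.

For every smooth invariant function $P$ on $\kk^*\oplus V$, the function $P\circ\Psi$ is an invariant integral. By (i), $dP(d\Psi(w))=0$. The vector $d\Psi(w)$ is tangent to the stratum, so by (O2) it is tangent to the orbit. Thus
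\begin{equation}\label{orbit}
d\Psi(w)=d\Psi(\xi_W(x))\qquad\text{for some }\xi\in\kk.
\end{equation}
The first component of (\ref{orbit}) says that $\mathrm{ad}^*_\xi\,\mu(x)=0$. Equivalently, $\xi$, as a linear form on $\kk^*$, vanishes on the tangent space to the coadjoint orbit at $\mu(x)$.

By (O2), there is a smooth invariant function $P_1$ on $\kk^*$ whose differential at $\mu(x)$ agrees with $\xi$ on the tangent space to the stratum. This space contains the image of $d\mu_x$. Hence $d(P_1\circ\mu)=d\langle\mu,\xi\rangle$ at $x$, that is, $\xi_W(x)=X_{P_1\circ\mu}(x)$. Since $P_1\circ\mu$ is an invariant integral, (\ref{orbit}) and (ii) give
$$dF(w)=dF(\xi_W(x))=\{P_1\circ\mu,F\}(x)=0.$$
So $F$ is a Noether integral.

The last assertion of Theorem~\ref{th1} is the case of trivial $K$. For the last assertion of Theorem~\ref{th2}, extend the function homogeneously and use that the unit bundle is connected. This completes the proof of both theorems.\hfill$\square$

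\medskip
\begin{proof}[Proof of Corollary~\ref{c1}]
Independence is an open condition, so such integrals would be independent at some $x\in U$ with $c(x)\ge2$. Their Hamiltonian fields span a Lagrangian subspace of $L=\R X_H(x)+\kk x$, whence $L^\omega\subset L$. Since $X_H(x)\in(\kk x)^\omega$, we obtain
$$L^\omega\subset L\cap(\kk x)^\omega=\R X_H(x)+\bigl(\kk x\cap(\kk x)^\omega\bigr).$$
But $L^\omega$ has codimension at most one in $(\kk x)^\omega$. So $c(x)\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The forms $\omega$ and $\Phi^*\bar\omega$ are closed and have $X_H$ in their kernels, so the flow preserves them. Every $(2n-2)$-form on the unit bundle annihilated by $X_H$ is a function times $\omega^{n-1}$. For the forms in question this function is flow-invariant, hence constant by Theorem~\ref{th2}.
\end{proof}

\section{Riemannian metrics of finite smoothness: proof of Theorem~\ref{th3}}

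Here we change the top-order jet of the metric along a long geodesic, in the manner of Klingenberg and Takens \cite{KT}. We put $H=|p|_g$ and regard integrals as $C^{k-1}$ functions on $T^*M\setminus0$, homogeneous of degree zero. They lie in a separable Banach space that does not depend on $g$. The flow $\varphi^t$ of $H$ is symplectic and of class $C^{k-1}$.

Let $g_0$ have a non-constant integral $F_0$. By the countable covering argument used above, it suffices to find neighborhoods $\cU$ of $g_0$ and $\cV$ of $F_0$ such that the set $\cA$ of metrics in $\cU$ with an integral in $\cV$ is nowhere dense.

An integral that does not depend on the momenta is constant. So $\partial F_0/\partial p\ne0$ at some unit covector $z_0$. By Euler's identity, $p\cdot\partial F_0/\partial p=0$ and $p\cdot\partial H_0/\partial p=1$ there. Thus the two vectors are independent, and in suitable coordinates $q_1,\dots,q_n$ on $M$ we have $\partial H_0/\partial p=\partial_1$ and $\partial F_0/\partial p=\partial_2$ at $z_0$. Choose open neighborhoods $O$ of $z_0$, $\cU$ of $g_0$ and $\cV$ of $F_0$ so small that $\cV$ is bounded, $O$ meets the unit bundle of every $g\in\cU$, and in these coordinates
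\begin{equation}\label{close}
|\partial H/\partial p-\partial_1|<\tfrac1{10},\qquad|\partial F/\partial p-\partial_2|<\tfrac1{10}\qquad\text{on $O$, for all $g\in\cU$, $F\in\cV$.}
\end{equation}
Suppose that $\cA$ is dense in a nonempty open set $\cU'\subset\cU$. Take $g\in\cA\cap\cU'$ with an integral $F\in\cV$.

\medskip
{\bf The perturbation.} By Poincar\'e recurrence, some orbit $z(t)$ on the unit bundle of $g$ spends infinite total time in $O$. A geodesic arc whose lift lies in $O$ is a $C^{k+1}$ graph $(q_2,\dots,q_n)=\gamma(q_1)$ with $|\gamma'|\le\frac19$. Near such an arc we use the coordinates $q_1$ and
$$y=(y_2,\dots,y_n)=(q_2,\dots,q_n)-\gamma(q_1).$$
By (\ref{close}),
\begin{equation}\label{half}
\tfrac12\le dy_2(\partial F'/\partial p)\le2\qquad\text{on $O$, for all }F'\in\cV.
\end{equation}

A compact geodesic segment passes through only finitely many points in more than one direction. So, given $L>0$, we can choose
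\begin{itemize}
\item a time $T$, which is a multiple of the period if the orbit is closed;
\item finitely many disjoint closed arcs of the projection of $z([0,T])$, free of such points and with lifts in $O$;
\item smooth cut-off functions $\chi_j(q_1)\in[0,1]$ supported in the interiors of these arcs,
\end{itemize}
in such a way that $\int_0^T\chi(t)\,dt\ge L$. Here $\chi(t)$ is the value of $\chi_j$ when the geodesic is on the $j$-th arc, and is zero otherwise.

Fix a bump function $\beta$ on $\R^{n-1}$ equal to one near the origin, and put
$$f=\sum_j\chi_j(q_1)\,\beta(y/\nu)\,y_2^k,$$
where each term is written in the coordinates of its own arc. For small $\nu>0$ the terms have disjoint supports, and each support meets the geodesic segment only in its own arc.

Derivatives of order $i$ of $\beta(y/\nu)y_2^k$ with respect to $y$ are $O(\nu^{k-i})$. So in the derivatives of $f$ of order at most $k$, all terms containing derivatives of $\chi_j$ or higher derivatives of $\gamma$ tend to zero with $\nu$. Hence we can fix $\nu$ so that $\|f\|_{C^k}\le C_0$, with $C_0$ independent of $L$. Consequently, there is $\eps>0$, independent of $L$, such that $(1+\eps f)^{-2}g\in\cU'$. The Hamiltonian of this metric is $H+\eps fH$.

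\medskip
{\bf The contradiction.} By density, there are Hamiltonians $H+\eps fH+e_m$ with integrals $F_m\in\cV$, where $e_m\to0$ in $C^1$ on compact sets. Let $c_0(\sigma)$ be an integral curve of $X_F$ with $c_0(0)=z(0)$; for $k=2$ it exists by Peano's theorem. It lies in $\{H=1\}$. Since $\varphi^t$ is symplectic and preserves $F$, the curves $c_t=\varphi^t\circ c_0$ are integral curves of $X_F$ too. Put
$$u_m(\sigma)=F_m(c_T(\sigma))-F_m(c_0(\sigma)).$$
The derivatives of $u_m$ are differences of values of $X_F^iF_m$. So the $C^{k-1}$-norms of the $u_m$ are bounded by a constant $C_2$ independent of $m$ and $L$.

On the other hand, $X_HF_m=X_{F_m}(\eps fH+e_m)$, and therefore
$$u_m(\sigma)=\int_0^T\bigl(X_{F_m}(\eps fH+e_m)\bigr)(c_t(\sigma))\,dt.$$
Let $\sigma\to0^+$. For times $t$ spent on the arcs, at the point $c_t(\sigma)$ we have, uniformly in $t$,
$$y_2=\sigma\,dy_2(\partial F/\partial p)+o(\sigma),\qquad f=O(\sigma^k),\qquad df=k\chi(t)\,y_2^{k-1}dy_2+O(\sigma^k).$$
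For the other times, $f$ vanishes near $c_t(\sigma)$. Apply (\ref{half}) to $F$ and to $F_m$. We get $\sigma_0,C_3>0$, independent of $m$, and numbers $\alpha_m\to0$ such that
$$\eps2^{-k}L\,\sigma^{k-1}-\alpha_m\le u_m(\sigma)\le C_3\sigma^{k-1}+\alpha_m,\qquad0\le\sigma\le\sigma_0.$$

A subsequence of $u_m$ converges in $C^{k-2}$ to a function $u$ whose derivative of order $k-2$ is $C_2$-Lipschitz, and
$$\eps2^{-k}L\,\sigma^{k-1}\le u(\sigma)\le C_3\sigma^{k-1}.$$
In particular, the derivatives of $u$ of order at most $k-2$ vanish at $0$. Hence $u(\sigma)\le C_2\sigma^{k-1}$, so $\eps2^{-k}L\le C_2$. Since $L$ was arbitrary, this is impossible, and Theorem~\ref{th3} follows.\hfill$\square$

\end{document}
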